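\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\QT}{Q^{\mathsf T}}
\newcommand{\Ew}{E_{\rm wu}^{\rm ex}}
\newcommand{\Es}{E_{\rm su}^{\rm ex}}
\newcommand{\Eo}{E_{\rm wu}^{\rm old}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Improved Expurgated Bounds and Matching Converses\\ for the Asymmetric Broadcast Channel}
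\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper makes two contributions to the study of error exponents for the asymmetric broadcast channel. The first is a new pair of expurgated exponents, attained by one hierarchical code under maximum likelihood decoding. For both users, they are never below the random coding exponents or any of the three expurgated bounds of Averbuch, Weinberger and Merhav, whatever decoding metric is used there. For the weak user, the improvement can be by an arbitrarily large factor, even after the earlier bounds are optimized over the code composition. The second contribution is a converse. For a class of channels in which the strong user is sufficiently less noisy than the weak user, the new bound, with time sharing, gives the exact reliability function of the weak user at zero common rate, for every private rate below capacity. A sphere-packing bound also determines this function at high common rates.
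\end{abstract}

\section{Introduction}

In Cover's broadcast channel \cite{Cover}, one transmitter addresses two receivers. In the asymmetric broadcast channel (ABC), the \emph{strong user} must recover a common message and a private message, while the \emph{weak user} needs only the common one. K\"orner and Marton \cite{KM} found the capacity region. It is attained by hierarchical codes \cite{Bergmans}: the common message selects a cloud center, and the private message selects the satellite of that center to be transmitted.

The error exponents of the ABC are much less well understood. Random coding bounds were given by K\"orner and Sgarro \cite{KS} and by Kaspi and Merhav \cite{KaM}. Averbuch and Merhav \cite{AM} found the exact random coding exponents of the constant composition ensemble, and Cao and Tan \cite{CT} treated erasure decoding. The best expurgated bounds known to us are those of Averbuch, Weinberger and Merhav \cite{AWM}. They proved two bounds for maximum likelihood (ML) decoding and, building on \cite{Merhav}, a third for the generalized likelihood decoder (GLD). They left open whether the third is always at least as large as the second. Related questions have been studied under the name of unequal error protection \cite{BZZPP,BNZ}.

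Our first aim is to improve all three bounds at once. The weak-user analyses of \cite{AWM} judge each cloud as a whole. A good cloud may still contain a tiny fraction of satellites that lean toward another center, and these can dominate the error probability. We delete them, and we use their absence from both the transmitted cloud and the competing cloud. The counting follows Csisz\'ar and K\"orner \cite{CK81}; see \cite{NAP} for a multiple-access version. The analysis uses a decoder that tests each candidate against every competitor, in the style of Csisz\'ar and Narayan \cite{CN}.

Our second aim is to show that the new bound can be optimal. For a single user, the reliability function is known at rate zero and above the critical rate \cite{SGB}. We prove analogues of both statements for the weak user, under explicit conditions on the two channels. We are not aware of earlier results of this kind at positive private rates. The idea is to describe an arbitrary cloud by the successive posteriors of a fictitious observer. These sequences of distributions then play the part that codewords play in the single-user converses. We couple the observers of different clouds one symbol at a time, as in Marton's coupling method \cite{Marton}. We then apply Berlekamp's zero-rate argument \cite{SGB}, in the Ramsey-theoretic form that goes back to Koml\'os \cite{Komlos} and Blinovsky (see \cite{BGD}).

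Section 2 fixes the notation and recalls the earlier bounds. Section 3 describes the model, and Section 4 states and discusses the results. The three theorems are proved in Sections 5--7, and two single-letter lemmas in the appendices.

\section{Notation Conventions and Preliminaries}

\subsection{Notation Conventions}

All alphabets are finite, logarithms are natural, $[a]_+=\max\{a,0\}$, and $h$ is the binary entropy function. Vectors of length $n$ are in bold face. For a distribution $P$ and a channel $V$, we write $PV$ for the output distribution and $I(P,V)$ for the mutual information, and we set $D(V\|W|P)=\sum_xP(x)D(V(\cdot|x)\|W(\cdot|x))$. The cascade of a channel $S$ followed by $K$ is $SK$. The binary symmetric channel with crossover probability $p$ is BSC$(p)$.

The strong user has channel $W_1$ and output $Y$, and the weak user has channel $W_2$ and output $Z$. The private rate is $R_y$, the common rate is $R_z$, and $R=R_y+R_z$. Given a composition $P_{UX}$, let
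\[
\calP=\{Q_{UXU'X'Z}:Q_{UX}=Q_{U'X'}=P_{UX}\},\qquad
\calS=\{Q_{UXX'Y}:Q_{UX}=Q_{UX'}=P_{UX}\}.
\]
The distribution $\QT$ is obtained by exchanging $(U,X)$ with $(U',X')$ if $Q\in\calP$, and $X$ with $X'$ if $Q\in\calS$. We abbreviate $D_Q=D(Q_{Z|UX}\|W_2|Q_{UX})$. Whenever a formula is used for the strong user, $(Z,W_2)$ is to be replaced by $(Y,W_1)$. Information measures without a subscript refer to $P_{UX}$ and the true channels, unless stated otherwise.

\subsection{Preliminaries}

The random coding exponents of \cite{AM} are
\begin{align*}
E_{\rm w}&=\min_{Q_{Z|UX}}\big\{D_Q+\max\{0,\ I_Q(U;Z)-R_z,\ I_Q(UX;Z)-R\}\big\},\\
E_{\rm s}&=\min_{Q_{Y|UX}}\big\{D_Q+\min\{[I_Q(UX;Y)-R]_+,\ [I_Q(X;Y|U)-R_y]_+\}\big\}.
\end{align*}
In particular, $E_{\rm s}>0$ if $R_y<I(X;Y|U)$ and $R<I(X;Y)$.

We next recall Theorems 1--3 of \cite{AWM}, with terms merged by the chain rule. Put
\begin{align*}
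\mu_s(Q)&=-\mathbb{E}_Q\log\textstyle\sum_zW_2(z|X)^{1-s}W_2(z|X')^s,\\
A(Q)&=D_Q+I_Q(U';UZ)+[I_Q(X';Z|U')-R_y]_+-R_z .
\end{align*}
The two ML bounds for the weak user are
\begin{align*}
E_{\rm wu}^{\rm ML1}&=\max_{0\le s\le1}\ \min_{Q\in\calP:\ I_Q(UX;U'X')\le R+R_y}\{I_Q(UX;U'X')+\mu_s(Q)-R\},\\
E_{\rm wu}^{\rm ML2}&=\max_{0\le s\le1}\ \min_{Q\in\calP:\ I_Q(U;U')\le R_z}\{(1-s)A(Q)+sA(\QT)\}.
\end{align*}
Each ML bound for the strong user is the maximum over $s$ of the smaller of two minima. The first is the minimum of $I_Q(X;X'|U)+\mu_s(Q)-R_y$ over $Q\in\calS$ with $I_Q(X;X'|U)\le R_y$. The second is the minimum of $I_Q(UX;U'X')+\mu_s(Q)-R$ over $Q\in\calP$, subject to $I_Q(UX;U'X')\le R$ for $E_{\rm su}^{\rm ML1}$, and to $I_Q(U;U')\le R_z$ for $E_{\rm su}^{\rm ML2}$.

For the GLD with a continuous metric $g$, let
\begin{align*}
\phi(Q_{UZ})&=\max\{g(\tilde Q)+R_y-I_{\tilde Q}(X;Z|U):\ \tilde Q_{UZ}=Q_{UZ},\ I_{\tilde Q}(X;Z|U)\le R_y\},\\
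\psi(Q_Z)&=\max\{g(\tilde Q)+R-I_{\tilde Q}(UX;Z):\ \tilde Q_Z=Q_Z,\ I_{\tilde Q}(U;Z)\le R_z,\ I_{\tilde Q}(UX;Z)\le R\},
\end{align*}
where $\tilde Q_{UX}=P_{UX}$, as the ensemble requires. With $G(Q)=\max\{g(Q_{UXZ}),\phi(Q_{UZ}),\psi(Q_Z)\}$, put
\begin{align*}
L(Q)&=D_Q+I_Q(U'X';UXZ)-R+[G(Q)-g(Q_{U'X'Z})]_+, && Q\in\calP,\\
L_0(Q)&=D_Q+I_Q(X';XY|U)-R_y+[G(Q)-g(Q_{UX'Y})]_+, && Q\in\calS.
\end{align*}
Then
\[
E_{\rm wu}^{\rm GLD}=\min_{\substack{I_Q(UX;U'X')\le R+R_y\\ I_Q(U;U')\le R_z}}L(Q),\qquad
E_{\rm su}^{\rm GLD}=\min\bigg\{\min_{I_Q(X;X'|U)\le R_y}L_0(Q),\ \min_{\substack{I_Q(UX;U'X')\le R\\ I_Q(UX;U')\le R_z}}L(Q)\bigg\}.
\]
These constraints are strict in \cite{AWM}. At positive rates the infima are the same, as one sees by redrawing the primed variables independently with a small probability. We write $\Eo$ and $E_{\rm su}^{\rm old}$ for the largest of the four bounds above for each user, including a supremum over $g$.

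Besides the standard estimates for type classes \cite{CK11}, we use three facts.

$\bullet$ \emph{Halving.} If a nonnegative $2M\times2M'$ array has average at most $a$, then $M$ of its rows each contain $M'$ entries that are at most $4a$. This is Markov's inequality, applied twice.

$\bullet$ \emph{Tail bound.} Let $\xi_1,\dots,\xi_n$ be martingale differences with $\xi_t\le b$ and conditional second moments at most $b^2$. Since $e^y\le1+y+y^2$ for $y\le1$, we have $\mathbb{E}e^{\lambda\sum\xi_t}\le e^{n\lambda^2b^2}$ for $0\le\lambda\le1/b$. Hence $\Pr\{\sum\xi_t>n\eps\}\le e^{-\beta n}$, where $\beta>0$ depends only on $b$ and $\eps$.

$\bullet$ \emph{Less noisy channels.} The channel $W_1$ is less noisy than a channel $S$ with output $B$ if $I(T;Y)\ge I(T;B)$ for every Markov chain $T-X-(Y,B)$. This holds, for example, if $S$ is a degraded version of $W_1$. If $W_1$ is less noisy than $S$, and any random vector is sent over both memoryless channels, then \cite[Lemma 1]{WN}
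\begin{equation}\label{NW}
I(B^{t-1};Y_t)\le I(Y^{t-1};Y_t),\qquad 1\le t\le n.
\end{equation}

\section{Definitions and Problem Formulation}

A code consists of $M_z=\lceil e^{nR_z}\rceil$ clouds $\calC_m$, each a list of $M_y=\lceil e^{nR_y}\rceil$ words $\bx_{mi}\in\calX^n$. The pair $(m,i)$ is uniformly distributed. The strong user estimates $(m,i)$, and $P_{{\rm e}|mi}$ is its error probability given $(m,i)$. The weak user estimates $m$, and $P_{{\rm e}|m}$ is its error probability given $m$. The ML decoders maximize $W_1(\by|\bx_{mi})$ and
\[
W_2(\bz|\calC_m)=\frac1{M_y}\sum_iW_2(\bz|\bx_{mi}),
\]
respectively, with ties broken by a fixed ordering.

A hierarchical constant composition (HCC) code also has centers $\bu_m\in\calU^n$, and all pairs $(\bu_m,\bx_{mi})$ have the same joint type. A sequence of HCC codes has composition $P_{UX}$ if these types converge to $P_{UX}$.

The \emph{reliability function of the weak user}, $E^*(R_y,R_z)$, is the supremum of all $E\ge0$ with the following property. Along some sequence of lengths $n\to\infty$ there are codes, not necessarily HCC, for which the average error probability of the strong user tends to zero and that of the weak user is at most $e^{-nE}$. We put $E^*=0$ if there are no such codes. Since the ML decoders minimize both averages, decoders may be assumed deterministic.

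\section{Main Results}

Define
\begin{align}
J(Q)&=D_Q+\max\{0,\ I_Q(U';UXZ)-R_z,\ I_Q(U'X';UXZ)-R\},&&Q\in\calP,\\
J_0(Q)&=D_Q+[I_Q(X';XY|U)-R_y]_+,&&Q\in\calS,
\end{align}
and
\begin{equation}\label{Aset}
\calA=\{Q\in\calP:\ I_Q(UX;U')\le R_z,\ \ I_Q(U;U'X')\le R_z,\ \ I_Q(UX;U'X')\le R\}.
\end{equation}
The exponents for errors between clouds and within a cloud are
\[
E_{\rm out}(W_2)=\min_{Q\in\calA}\max\{J(Q),J(\QT)\},\qquad
E_{\rm in}=\min_{Q\in\calS:\ I_Q(X;X'|U)\le R_y}\max\{J_0(Q),J_0(\QT)\},
\]
and we set
\[
\Ew(R_y,R_z)=E_{\rm out}(W_2),\qquad \Es(R_y,R_z)=\min\{E_{\rm in},E_{\rm out}(W_1)\}.
\]
For two input distributions $P$ and $P'$, let
\begin{equation}\label{ddef}
d(P,P')=\tfrac12\min_{V,V':\ PV=P'V'}\big[D(V\|W_2|P)+D(V'\|W_2|P')\big].
\end{equation}
For point masses this is the Bhattacharyya distance. Finally, let
\[
\bar d(P_{UX})=\sum_{u,u'}P_U(u)P_U(u')\,d(P_{X|U=u},P_{X|U=u'}).
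\]

\noindent\textbf{Theorem 1.} \emph{For every ABC, every $P_{UX}$ and all $R_y,R_z\ge0$, some sequence of HCC codes with composition $P_{UX}$ satisfies, under ML decoding, both}
\[
\liminf_{n\to\infty}-\frac1n\log\max_{m,i}P_{{\rm e}|mi}\ge\Es(R_y,R_z),\qquad
\liminf_{n\to\infty}-\frac1n\log\max_mP_{{\rm e}|m}\ge\Ew(R_y,R_z).
\]
\emph{Moreover, for every $R_y$,}
\begin{equation}\label{zero}
\lim_{R_z\downarrow0}\Ew(R_y,R_z)\ge\bar d(P_{UX}).
\end{equation}

\noindent\textbf{Theorem 2.} \emph{(a) For every ABC, composition and rate pair, $\Ew\ge\Eo$ and $\Es\ge E_{\rm su}^{\rm old}$.}

\emph{(b) Let $W_1$ be the noiseless binary channel, and let $W_2$ be BSC$(p)$ with $0<p<\frac12$. Put $v=4p(1-p)$ and $R_y=\log2-\eta$, where $0<\eta\le h(p)$. For every $R_z$, every alphabet $\calU$ and every composition with $H(X|U)\ge R_y$,}
\[
\Eo\le\Big(4+9\log\frac1v\Big)\eta .
\]
\emph{On the other hand, there are compositions with $H(X|U)>R_y$ for which}
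\[
\lim_{R_z\downarrow0}\Ew\ge\Big(\frac{1-v}{2v}-o(1)\Big)\eta\qquad\text{as }\eta\to0 .
\]

\noindent\textbf{Discussion}

$\bullet$ None of the three constraints in (\ref{Aset}) appears in the weak-user bounds of \cite{AWM}. The first and third appear in the strong-user GLD bound. Theorem 2(a) gives one code that is as good as all the earlier bounds together, although it does not decide how the GLD and ML2 bounds compare with each other. We prove strict improvement only for the weak user.

$\bullet$ In Theorem 2(b), the condition $H(X|U)\ge R_y$ is necessary for the strong user to decode. The comparison therefore covers every usable composition. For $p=0.001$ the two coefficients of $\eta$ are about $53.7$ and $124.6$, and their ratio tends to infinity as $p\to0$.

$\bullet$ The numerical example of \cite{AWM} has $W_1={\rm BSC}(0.0005)$, $W_2={\rm BSC}(0.001)$, a uniform binary $U$ and $P_{X|U}={\rm BSC}(0.15)$, so that $I(X;Y|U)\approx0.419$. We verify in Section 6 that, for $0.26\le R_y\le0.41$ and all sufficiently small $R_z>0$,
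\begin{equation}\label{num}
\Eo<0.60,\qquad \Ew>0.92 .
\end{equation}

\medskip
We turn to the converse. For this we assume that the smallest entry $w$ of $W_2$ is positive and that the rows of $W_2$ are not all equal. Let $k=|\calX|$, let $C$ be the capacity of $W_1$, and put
\[
\kappa=\max_{x,x',z,z'}\frac{W_2(z|x)W_2(z'|x')}{W_2(z|x')W_2(z'|x)}>1,\qquad
\sigma_0=\frac1{1+(k-1)\kappa},\qquad \sigma_1=\frac{2-\kappa}{k\kappa}.
\]
For $0\le\sigma<1/k$, let $S_\sigma$ be the channel from $\calX$ to $\calX$ whose off-diagonal entries all equal $\sigma$. Define
\begin{align}
F(R_y)&=\sup\Big\{\sum_l\lambda_l\,\bar d(P^l_{UX}):\ \sum_l\lambda_lI_{P^l}(X;Y|U)\ge R_y\Big\},\label{Fdef}\\
E_0(\rho,R_y)&=\sup_{P_{UX}:\ I(X;Y|U)\ge R_y}\ \min_{Q_{Z|UX}}\{D_Q+\rho I_Q(U;Z)\}.
\end{align}
The suprema range over all finite alphabets $\calU$, and in (\ref{Fdef}) over all finite probability vectors $(\lambda_l)$.

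\medskip
\noindent\textbf{Theorem 3.} \emph{Let $0\le R_y<C$.}

\emph{(a) Suppose that $k=2$ and $W_1$ is less noisy than $S_{\sigma_0}$, or that $\kappa\le2$ and $W_1$ is less noisy than $S_{\sigma_1}$. Then}
\[
\lim_{R_z\downarrow0}E^*(R_y,R_z)=F(R_y).
\]

\emph{(b) Let $k$ be arbitrary, and suppose that $W_1$ is less noisy than $S_{\sigma_0}$. Then, for $R_z>0$,}
\[
\sup_{0\le\rho\le1}[E_0(\rho,R_y)-\rho R_z]\ \le\ E^*(R_y,R_z)\ \le\ \sup_{\rho\ge0}[E_0(\rho,R_y)-\rho R_z]=:E_{\rm sp}(R_y,R_z).
\]

\emph{(c) Suppose that $W_2$ is BSC$(p)$, $0<p<\frac12$, and only that $W_1$ is less noisy than $W_2$. Then the lower bounds in (a) and (b) hold, and the upper bounds hold after adding $2p\log(1/p)$.}

\medskip
\noindent\textbf{Discussion}

$\bullet$ All the lower bounds come from Theorem 1, with time sharing in part (a). For a pair of BSCs with crossover probabilities $p_y$ and $p_z<\frac12$, parts (a) and (b) apply when $p_y\le p_z^2/(p_z^2+(1-p_z)^2)$. Part (c) applies whenever $p_y\le p_z$. For the channels of (\ref{num}), it determines the zero-rate reliability function to within $0.014$.

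$\bullet$ The bounds in (b) coincide on a nonempty interval of rates below $C_z=\sup\{I(U;Z):I(X;Y|U)\ge R_y\}$, the boundary of the capacity region. Indeed, $E_0(\rho,R_y)\le\rho E_0(1,R_y)$ for $\rho\ge1$, so they coincide for $R_z\ge E_0(1,R_y)$. Mixing $W_2$ with the uniform output distribution, with weight $\lambda$ on the latter, gives $E_0(1,R_y)\le\lambda^2/w+(1-\lambda)C_z$. This is less than $C_z$ for small $\lambda$.

$\bullet$ The reliability function remains undetermined at intermediate common rates, as it does for a single user. We do not know how far the channel conditions can be relaxed, and we give no converse for the exponent of the strong user.

\section{Proof of Theorem 1}

Part 1 constructs a code, Part 2 analyzes auxiliary decoders, Part 3 passes to ML decoding, and Part 4 proves (\ref{zero}).

\subsection{Part 1}

Fix joint types converging to $P_{UX}$. Draw $4\cdot2M_z$ centers independently and uniformly from their type class. Around each, draw $4M_y$ satellites independently and uniformly from the conditional type class. For a pair $(m,i)$ and a joint type $Q$ with the prescribed marginals, define
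\begin{align*}
N^0_{mi}(Q)&=\#\{j\ne i:\ (\bu_m,\bx_{mi},\bx_{mj})\text{ has type }Q\},& e_0(Q)&=R_y-I_Q(X;X'|U),\\
N^1_{mi}(Q)&=\#\{m'\ne m:\ (\bu_m,\bx_{mi},\bu_{m'})\text{ has type }Q\},& e_1(Q)&=R_z-I_Q(UX;U'),\\
N^2_{mi}(Q)&=\#\{(m',j),\,m'\ne m:\ (\bu_m,\bx_{mi},\bu_{m'},\bx_{m'j})\text{ has type }Q\},& e_2(Q)&=R-I_Q(UX;U'X').
\end{align*}
By the type class estimates, $\mathbb{E}N^l_{mi}(Q)$ is at most $e^{ne_l(Q)}$ times a fixed polynomial in $n$. Therefore $a_{mi}=\sum_{l,Q}N^l_{mi}(Q)e^{-ne_l(Q)}$ has polynomially bounded mean. Choose a realization in which the average of the $a_{mi}$ obeys the same bound, and apply halving. Deletion can only decrease the counts. We obtain $4M_z$ clouds of $2M_y$ satellites such that
\begin{equation}\label{pack}
N^l_{mi}(Q)\le e^{n(e_l(Q)+\delta_n)}\quad\text{for all }m,i,l,Q,\qquad \delta_n=O\Big(\frac{\log n}n\Big).
\end{equation}

Let $\calA_n$ be the set of joint types of $(\bu_m,\bx_{mi},\bu_{m'},\bx_{m'j},\bz)$ in this code, over all $m\ne m'$, $i$, $j$ and $\bz$. A nonzero count is at least one. So every $Q\in\calA_n$ satisfies the first and third constraints of (\ref{Aset}) up to $\delta_n$. It also satisfies the second up to $\delta_n$, because $\QT\in\calA_n$. Put
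\[
E_n=\min_{Q\in\calA_n}\max\{J(Q),J(\QT)\}.
\]
The function $J$ is lower semicontinuous, so compactness gives $\liminf E_n\ge E_{\rm out}(W_2)$.

\subsection{Part 2}

Given $\bz$, call $(m,i)$ \emph{plausible} if, for all $m'\neq m$ and all $j$, the type $Q$ of $(\bu_m,\bx_{mi},\bu_{m'},\bx_{m'j},\bz)$ satisfies $J(Q)<E_n$. Two plausible pairs in different clouds would give $\max\{J(Q),J(\QT)\}<E_n$ for some $Q\in\calA_n$, which is impossible. The weak user outputs the cloud containing the plausible pairs, if there are any. It is correct whenever the transmitted pair is plausible.

Let $(m,i)$ be transmitted. For $Q\in\calA_n$, let $\calD(Q)$ be the set of $\bz$ that form the type $Q$ with $(\bu_m,\bx_{mi})$ and some $(\bu_{m'},\bx_{m'j})$, $m'\ne m$. Each such $\bz$ has probability $e^{-n[D_Q+H_Q(Z|UX)]}$, and
\[
|\calD(Q)|\le\min\big\{e^{nH_Q(Z|UX)},\ N^1_{mi}(Q_{UXU'})e^{nH_Q(Z|UXU')},\ N^2_{mi}(Q_{UXU'X'})e^{nH_Q(Z|UXU'X')}\big\}.
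\]
By (\ref{pack}) and the chain rule, $W_2(\calD(Q)|\bx_{mi})\le e^{-n(J(Q)-\delta_n)}$. Summing over the types with $J(Q)\ge E_n$ shows that $(m,i)$ fails to be plausible with probability at most $e^{-n(E_n-o(1))}$, uniformly in $(m,i)$.

The strong user applies the same test, built from $W_1$, and a second one. Let $E_n'$ be the minimum of $\max\{J_0(Q),J_0(\QT)\}$ over the types of all $(\bu_m,\bx_{mi},\bx_{mj},\by)$ with $j\ne i$. As before, $\liminf E_n'\ge E_{\rm in}$. The pair $(m,i)$ passes the second test if $J_0<E_n'$ for the type it forms with each $j\ne i$. At most one pair passes both tests. The number of outputs that form a given type $Q$ in the second test is at most
\[
\min\big\{e^{nH_Q(Y|UX)},\ N^0_{mi}(Q_{UXX'})e^{nH_Q(Y|UXX')}\big\},
\]
so their probability is at most $e^{-n(J_0(Q)-\delta_n)}$. The maximal error probability of this decoder therefore has exponent at least $\Es$.

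\subsection{Part 3}

The bounds of Part 2 hold for every $(m,i)$. Hence they bound the average ML error probabilities of every subcode with clouds of equal size. Apply halving to the ML error probabilities of the strong user. This leaves $2M_z$ clouds of $M_y$ satellites. In that code, keep the $M_z$ clouds with the smallest ML error probabilities for the weak user. Deleting codewords does not hurt the strong ML decoder, and deleting whole clouds does not hurt the weak one. The two maximal error probabilities thus exceed the bounds of Part 2 by factors of at most $4$ and $2$.

\subsection{Part 4}

The limit in (\ref{zero}) exists by monotonicity. Take minimizers for $E_{\rm out}(W_2)$ along a sequence $R_z\downarrow0$, and let $Q$ be a limit point. Under $Q$, the variable $U'$ is independent of $(U,X)$, and $U$ is independent of $(U',X')$. Since $J\ge D_Q+I_Q(U';Z|UX)-R_z$, lower semicontinuity shows that the limit is at least
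\[
\tfrac12\big[D(Q_{Z|UU'X}\|W_2|Q_{UU'X})+D(Q_{Z|UU'X'}\|W_2|Q_{UU'X'})\big].
\]
Given $(U,U')=(u,u')$, the inputs $X$ and $X'$ have distributions $P_{X|U=u}$ and $P_{X|U=u'}$, and their channels to $Z$ have the same output distribution. By (\ref{ddef}), the last display is at least $\bar d(P_{UX})$. \hfill$\square$

\section{Proof of Theorem 2}

\subsection{Part 1: Domination}

We show that
\begin{equation}\label{dom}
\Eo\le\max\{J(Q),J(\QT)\}
\end{equation}
for every $Q\in\calP$ with
\begin{equation}\label{relax}
I_Q(U;U')\le R_z,\quad I_Q(UX;U')\le R,\quad I_Q(U;U'X')\le R,\quad I_Q(UX;U'X')\le R+R_y .
\end{equation}
This set contains $\calA$, and both sets are closed under $Q\mapsto\QT$.

\emph{Random coding.} Exchange $Q$ and $\QT$ if necessary, so that the term added to $D_Q$ in $E_{\rm w}$ is at least as large for $(U',X',Z)$ as for $(U,X,Z)$. Then $J(Q)\ge E_{\rm w}$.

\emph{ML1.} Write $T=(U,X,U',X')$. We have
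\[
J(Q)\ge\mathbb{E}_Q\,D\big(Q_{Z|T}\,\|\,W_2(\cdot|X)\big)+I_Q(UX;U'X')-R,
\]
and the same holds for $\QT$ with $W_2(\cdot|X')$. Combine these with weights $1-s$ and $s$, and use $(1-s)D(r\|q)+sD(r\|q')\ge-\log\sum q^{1-s}q'^s$. The result is the objective of $E_{\rm wu}^{\rm ML1}$ at $Q$.

\emph{ML2.} By the chain rule,
\[
J(Q)\ge D_Q+I_Q(U';UXZ)-R_z+[I_Q(X';UXZ|U')-R_y]_+\ge A(Q),
\]
and likewise $J(\QT)\ge A(\QT)$.

\emph{GLD.} We may assume that $G(\QT)\ge G(Q)$. We construct $\tilde Q$ with $\tilde Q_{UXZ}=Q_{UXZ}$ and $L(\tilde Q)\le J(Q)$, according to which term attains $G(\QT)$.

(i) If $G(\QT)=g(Q_{U'X'Z})$, take $\tilde Q=Q$. The bracket in $L$ vanishes, so $L(Q)\le J(Q)$.

(ii) If $G(\QT)=\phi(Q_{U'Z})$, keep $(U,X,U',Z)$ and redraw $X'$, given $(U',Z)$ only, from the maximizer in $\phi$. Let $a=I_{\tilde Q}(X';Z|U')\le R_y$. The bracket is at most $R_y-a$, and $I_{\tilde Q}(U'X';UXZ)=I_Q(U';UXZ)+a$. Hence
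\[
L(\tilde Q)\le D_Q+I_Q(U';UXZ)-R_z\le J(Q),\qquad I_{\tilde Q}(UX;U'X')\le I_Q(UX;U')+R_y .
\]

(iii) If $G(\QT)=\psi(Q_Z)$, redraw $(U',X')$, given $Z$ only, from the maximizer in $\psi$. The bracket is at most $R-I_{\tilde Q}(U'X';Z)$, so $L(\tilde Q)\le D_Q$. Data processing gives $I_{\tilde Q}(UX;U')\le R_z$ and $I_{\tilde Q}(UX;U'X')\le R$.

In each case, (\ref{relax}) makes $\tilde Q$ feasible for $E_{\rm wu}^{\rm GLD}$. This proves (\ref{dom}), and so $\Ew\ge\Eo$.

For the strong user, first let $Q\in\calA$. Then $Q$ is feasible for the second minimum in both ML bounds, and the distributions $\tilde Q$ above are feasible for the second minimum in $E_{\rm su}^{\rm GLD}$. The ML1 and GLD arguments apply unchanged, and the random coding argument applies with the term $[I_Q(UX;Y)-R]_+$. Thus $E_{\rm out}(W_1)\ge E_{\rm su}^{\rm old}$.

Now let $Q\in\calS$ with $I_Q(X;X'|U)\le R_y$. The random coding argument applies with the term $[I_Q(X;Y|U)-R_y]_+$. The ML1 argument, with $T=(U,X,X')$, gives
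\[
(1-s)J_0(Q)+sJ_0(\QT)\ge I_Q(X;X'|U)+\mu_s(Q)-R_y .
\]
For the GLD, case (i) gives $L_0(Q)\le J_0(Q)$. Case (ii), with $U'=U$, gives $L_0(\tilde Q)\le D_Q$ and $I_{\tilde Q}(X;X'|U)\le R_y$. Case (iii) gives a feasible $\tilde Q\in\calP$ with $L(\tilde Q)\le D_Q$. Hence $E_{\rm in}\ge E_{\rm su}^{\rm old}$, and part (a) follows.

\subsection{Part 2: Strict improvement}

Let $U,U'$ be independent with distribution $P_U$, and let $Q_{Z|UU'}$ be symmetric in $(u,u')$. Let $Q_{X|UZ}$ be consistent with $P_{UX}$ and satisfy $I_Q(X;Z|U)\le R_y$. Use it to draw $X$ from $(U,Z)$ and, independently, $X'$ from $(U',Z)$. Then $Q=\QT$, $I_Q(UX;U')\le R_y$ and $I_Q(UX;U'X')\le2R_y$, so (\ref{relax}) holds. Also, $I_Q(U';UXZ)=I_Q(U';Z|U)$ and $I_Q(X';UXZ|U')\le R_y$. By (\ref{dom}), for every $R_z$,
\begin{equation}\label{test}
\Eo\le D_Q+I_Q(U';Z|U).
\end{equation}

For part (b), label the inputs and outputs by $\pm1$. Put $\theta=1-2p$, so that $\theta^2=1-v$, and let $b(u)=\mathbb{E}[X|U=u]$. Pinsker's inequality and $H(X|U)\ge\log2-\eta$ give $\mathbb{E}b(U)^2\le2\eta$. Let $\tilde b(u)=b(u)$ if $|b(u)|\le\frac13$, and $\tilde b(u)=0$ otherwise. Choose $Q_{Z|UU'}$ by
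\[
\mathbb{E}_Q[Z|u,u']=\theta\big(\tilde b(u)+\tilde b(u')-\mathbb{E}\tilde b(U)\big)\in[-1,1].
\]
Then $\mathbb{E}_Q[Z|u]=\theta\tilde b(u)$. So we may take $Q_{Z|X,U=u}$ to be $W_2$ when $|b(u)|\le\frac13$, and uniform otherwise. This gives $I_Q(X;Z|U)\le\log2-h(p)\le R_y$ and
\[
D_Q=\Pr\{|b(U)|>\tfrac13\}\cdot\tfrac12\log\tfrac1v\le9\eta\log\tfrac1v .
\]
Bounding the divergence by the $\chi^2$ distance,
\[
I_Q(U';Z|U)\le\log2-H_Q(Z|UU')\le\mathbb{E}\big(\mathbb{E}_Q[Z|U,U']\big)^2\le2\,\mathbb{E}\tilde b(U)^2\le4\eta .
\]
The upper bound on $\Eo$ now follows from (\ref{test}).

For the lower bound, let $U$ be uniform and binary, with $\mathbb{E}[X|U]=\pm b$. Lemma 1(ii) in Section 7, with $f(z)=-az$, gives for every real $a$
\begin{equation}\label{bsc}
\bar d(P_{UX})\ge-\tfrac14\big[(1+b)\log(\cosh a-\theta\sinh a)+(1-b)\log(\cosh a+\theta\sinh a)\big].
\end{equation}
For $a=\theta b/v$, the right side is $\theta^2b^2/(4v)+O(b^3)$. We can choose $b$ with $H(X|U)>R_y$ and $b^2=(2-o(1))\eta$. Now (\ref{zero}) completes the proof. \hfill$\square$

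\medskip
To verify (\ref{num}), put $b=0.7$ and $e^{2a}=700$ in (\ref{bsc}). This gives $\bar d>0.921$. For the other inequality, let $Z=U$ when $U=U'$, and let $Z$ be uniform otherwise. Let $X=U$ when $Z=U$, and let $X=Z$ with probability $0.6$ otherwise. Then $\Pr\{X\ne U\}=0.15$ and
\begin{align*}
I_Q(X;Z|U)&=h(0.15)-\tfrac14h(0.6)<0.255,\\
D_Q&=0.1\log1000-0.9\log0.999-0.85\,h(2/17)<0.3839,\\
I_Q(U';Z|U)&=h(\tfrac14)-\tfrac12\log2<0.2158 .
\end{align*}
By (\ref{test}), $\Eo<0.60$.

\section{Proof of Theorem 3}

A \emph{tilt} of $W_2$ is a channel of the form
\[
V(z|x)=\frac{W_2(z|x)\alpha(z)}{\sum_{z'}W_2(z'|x)\alpha(z')},\qquad\alpha\ge0,\quad\alpha\not\equiv0 .
\]
The following two lemmas are proved in Appendices A and B. The first is a standard duality computation.

\medskip
\noindent\textbf{Lemma 1.} \emph{(i) For all $P$ and $r$, the minimum of $D(V\|W_2|P)$ subject to $PV=r$ is attained by a tilt.}

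\emph{(ii) We have $2d(P,P')=\max_{f\in\mathbb{R}^{\calZ}}\Phi(f)$, where}
\[
\Phi(f)=-\sum_xP(x)\log\sum_zW_2(z|x)e^{f(z)}-\sum_xP'(x)\log\sum_zW_2(z|x)e^{-f(z)} .
\]
\emph{There is a continuous function $c$ such that the minimum in (\ref{ddef}) is attained by tilts $V,V'$ with $D(V\|W_2|P)=c(P,P')$ and $D(V'\|W_2|P')=c(P',P)$.}

\medskip
We choose a channel $S$, a number $\Delta$ and a coupling rule as follows.
\begin{center}
\begin{tabular}{llll}
Case of Theorem 3 & $S$ & $\Delta$ & Coupling\\ \hline
(a), first alternative & $S_{\sigma_0}$ & $0$ & monotone\\
(a), second alternative & $S_{\sigma_1}$ & $0$ & independent\\
(b) & $S_{\sigma_0}$ & $0$ & not needed\\
(c) & $W_2$ & $2p\log(1/p)$ & monotone
\end{tabular}
\end{center}
In the monotone coupling, binary variables are generated by comparing one uniform random variable with their probabilities of being $1$. In every case, $S$ is an invertible matrix and $W_1$ is less noisy than $S$.

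\medskip
\noindent\textbf{Lemma 2.} \emph{(i) For every $P$ and every tilt $V$, there is a channel $K$ with}
\[
PSK=PV,\qquad D(SK\|W_2|P)\le D(V\|W_2|P)+\Delta .
\]
\emph{In cases (a) and (b), $SK=V$.}

\emph{(ii) In cases (a) and (c), let $V,V'$ be tilts with $PV=P'V'$, and let $K,K'$ be the corresponding channels. There is a distribution of $(B,B',Z)$ under which $(B,Z)\sim PS\times K$, $(B',Z)\sim P'S\times K'$, and $(B,B')$ follows the coupling rule.}

\subsection{Part 1: The lower bounds}

The functions $F$ and $E_0(\rho,\cdot)$ are nonincreasing on $(-\infty,C]$, with values in $[0,\log(1/w)]$. The first is concave by definition. The second is also concave. Indeed, when compositions on disjoint alphabets $\calU$ are mixed, $I(X;Y|U)$ and $D_Q$ are averaged, and $I_Q(U;Z)$ is at least the average. Consequently, each of these functions $f$ satisfies
\begin{equation}\label{cont}
f(R_y-\eps)\le f(R_y)+\frac{\eps\log(1/w)}{C-R_y},
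\end{equation}
and is continuous below $C$. Only $\rho\le\log(1/w)/R_z$ matters in $E_{\rm sp}$. Hence $E_{\rm sp}$ is continuous for $R_y<C$, $R_z>0$.

By continuity, $F(R_y)$ is approached by mixtures with equal weights $1/\ell$ whose average of $I_{P^l}(X;Y|U)$ exceeds $R_y$. Apply Theorem 1 to the $\ell$-fold extension of the ABC, with composition $P^1\times\dots\times P^\ell$. Since $H(Z^\ell|X^\ell)\le\sum_lH(Z_l|X_l)$ for any channel, the value of $d$ for two product distributions is at least the sum of the values for their components. By (\ref{zero}), the weak user attains at least $\frac1\ell\sum_l\bar d(P^l)$ per symbol in the limit $R_z\downarrow0$. The strong user has exponent $\Es\ge E_{\rm s}>0$ for small $R_z$. Thus $\lim_{R_z\downarrow0}E^*\ge F(R_y)$.

Next suppose that $E_0(\rho,R_y)>\rho R_z$ for some $\rho\le1$. By continuity, $E_0(\rho,R_y)$ is approached by compositions with $I(X;Y|U)>R_y$. For these,
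\[
\Ew\ge E_{\rm w}\ge\min_Q\{D_Q+\rho I_Q(U;Z)\}-\rho R_z .
\]
When the right side is positive, $R_z<I(U;Z)$. In cases (b) and (c), $W_1$ is less noisy than $W_2$; in case (b) this follows from Lemma 2(i) with $V=W_2$. Hence $R_z<I(U;Y)$ and $R<I(X;Y)$, so $\Es>0$. This proves the remaining lower bounds.

\subsection{Part 2: The observer}

Fix $0<\eps<C$ and a sequence of codes for which the error probability of the strong user tends to zero. Call a cloud \emph{good} if, for both users, the error probability given $m$ is at most four times the average. At least half of the clouds are good. Let $\calD_m$ be the decision regions of the weak user.

For a cloud $m$, let $\bX=\bx_{mi}$ with $i$ uniform, and let $\bB$ be the output of $S$ with input $\bX$. Let $P_t=P_{m,t}$ be the conditional distribution of $X_t$ given $B^{t-1}$. It is a function of $B^{t-1}$, and $B_t$ has conditional distribution $P_tS$. Call the path $(P_t)_{t\le n}$ \emph{rich} if
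\[
\frac1n\sum_tI(P_t,W_1)\ge R_y-\eps .
\]
For large $n$ and every good cloud, Fano's inequality and (\ref{NW}) give
\begin{align*}
n(R_y-\eps/2)\le I(\bX;\bY)&=\sum_t\big[H(Y_t|Y^{t-1})-H(Y_t|X_t)\big]\\
&\le\sum_t\big[H(Y_t|B^{t-1})-H(Y_t|X_t)\big]=\mathbb{E}\sum_tI(P_t,W_1).
\end{align*}
Since $0\le I(P_t,W_1)\le C$, it follows that
\begin{equation}\label{rich}
\Pr\{\text{the path is rich}\}\ge\gamma:=\eps/(2C).
\end{equation}

The next lemma compares the true output of the weak channel with an artificial output generated causally from $\bB$.

\medskip
\noindent\textbf{Lemma 3.} \emph{Let $(B_t,B'_t,Z_t)_{t\le n}$ be a process on finite alphabets, and let $\calH_t$ be its history before time $t$. Suppose that}
\[
\Pr\{B_t=b,Z_t=z\,|\,\calH_t\}=(P_tS)(b)\,K_t(z|b),
\]
\emph{where $P_t=P_{m,t}$ and the channel $K_t$ is a function of $\calH_t$. Put $V_t=SK_t$. Then, for every $E$ and every $\calD\subseteq\calZ^n$,}
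\[
W_2(\calD|\calC_m)\ge e^{-n(E+\eps)}\Big[\Pr\Big\{\bZ\in\calD,\ \sum_tD(V_t\|W_2|P_t)\le nE\Big\}-3e^{-\beta n}\Big],
\]
\emph{where $\beta>0$ depends only on $\eps$, $S$ and $W_2$.}

\medskip
\noindent\emph{Proof.} Let $P_{\bX}$ be the distribution of $\bX$, and let $T_t$ be the conditional distribution of $B'_t$ given $(B_t,Z_t,\calH_t)$. Adjoin $\bX$ to the process through the joint distribution
\begin{equation}\label{joint}
P_{\bX}(\bx)\prod_tS(b_t|x_t)K_t(z_t|b_t)T_t(b'_t|b_t,z_t).
\end{equation}
This has the correct marginal, because $\sum_{\bx}P_{\bX}(\bx)\prod_tS(b_t|x_t)=\prod_t(P_tS)(b_t)$. Let $\Lambda_t=\log[V_t(Z_t|X_t)/W_2(Z_t|X_t)]$. Multiplying (\ref{joint}) by $e^{-\sum\Lambda_t}$ gives
\[
P_{\bX}(\bx)W_2(\bz|\bx)\prod_t\frac{S(b_t|x_t)K_t(z_t|b_t)T_t(b'_t|b_t,z_t)}{V_t(z_t|x_t)},
\]
with $0/0=0$. Each fraction sums to at most one over $(b_t,b'_t)$. Summing in the order $t=n,\dots,1$, we obtain
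\begin{equation}\label{com}
W_2(\calD|\calC_m)\ge\mathbb{E}\big[\mathbf 1\{\bZ\in\calD\}\,e^{-\sum\Lambda_t}\big].
\end{equation}

Let $f_t(x)=D(V_t(\cdot|x)\|W_2(\cdot|x))\in[0,\log(1/w)]$. Since $S$ is invertible, there is a uniformly bounded function $\tilde f_t$, determined by $\calH_t$, with $\sum_bS(b|x)\tilde f_t(b)=f_t(x)$. Then
\[
\Lambda_t-D(V_t\|W_2|P_t)=\big[\Lambda_t-f_t(X_t)\big]+\big[f_t(X_t)-\tilde f_t(B_t)\big]+\Big[\tilde f_t(B_t)-\sum_b(P_tS)(b)\tilde f_t(b)\Big].
\]
The first two brackets have mean zero given $(\bX,\calH_t)$, and the third has mean zero given $\calH_t$. The last two are bounded. The first is at most $\log(1/w)$, and its conditional second moment is bounded because $y\log^2y$ is bounded on $[0,1]$. By the tail bound, each of the three sums over $t$ exceeds $n\eps/3$ with probability at most $e^{-\beta n}$. The lemma follows from (\ref{com}). \hfill$\square$

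\subsection{Part 3: The upper bound at zero common rate}

Call two paths $(P_t)$ and $(P'_t)$ \emph{close} if both $\frac1n\sum_tc(P_t,P'_t)$ and $\frac1n\sum_tc(P'_t,P_t)$ are at most $F(R_y-\eps)+3\eps$.

\medskip
\noindent\textbf{Lemma 4.} \emph{There is an $N$, independent of $n$, such that any list of $N$ rich paths contains two that are close.}

\medskip
\noindent\emph{Proof.} By Lemma 1, $c-d$ is continuous and antisymmetric. Partition the simplex into finitely many cells, with representatives, so that replacing both arguments by their representatives changes $c-d$ by at most $\eps$. Let $\Omega$ be the antisymmetric matrix of its values on the representatives. Encode the $m$th path as a unit vector $v_m$: concatenate the indicator vectors of its $n$ cells and divide by $\sqrt n$. Let $\Omega$ act on each of the $n$ blocks. Then $\langle v_m,\Omega v_{m'}\rangle$ is within $\eps$ of the time average of $(c-d)(P_{m,t},P_{m',t})$.

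Choose $\ell$ with $\ell\eps^2>4\|\Omega\|^2$ and $\log(1/w)\le\eps(2^\ell-1)$, where $\|\Omega\|$ is the operator norm. Color each pair $m<m'$ according to whether $\langle v_m,\Omega v_{m'}\rangle$ is at least $\eps$, at most $-\eps$, or in between. By Ramsey's theorem, for large $N$ there is a monochromatic set of $2^\ell$ indices.

Suppose that its color is one of the first two. List the set in increasing order and bisect it repeatedly. For a block $I$ with halves $I_0,I_1$, write $v_I$ for the average of its vectors. By antisymmetry,
\[
\eps\le|\langle v_{I_0},\Omega v_{I_1}\rangle|=|\langle v_{I_0},\Omega(v_{I_1}-v_{I_0})\rangle|\le\|\Omega\|\,\|v_{I_1}-v_{I_0}\| .
\]
Also, $\frac12(\|v_{I_0}\|^2+\|v_{I_1}\|^2)=\|v_I\|^2+\frac14\|v_{I_1}-v_{I_0}\|^2$. So the average of $\|v_I\|^2$ over the blocks grows by more than $1/\ell$ at each of the $\ell$ bisections. This is impossible, since it stays in $[0,1]$.

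The color is therefore the third. For every ordered pair in the set, the time averages of $c$ and $d$ then differ by at most $2\eps$. For each $t$, form a composition with $U$ uniform on the set and $P_{X|U=m}=P_{m,t}$. As the paths are rich, the uniform mixture of these $n$ compositions is feasible for $F(R_y-\eps)$. So the average of $\frac1n\sum_td(P_{m,t},P_{m',t})$ over the pairs $m\ne m'$ is at most
\[
\frac{2^\ell}{2^\ell-1}F(R_y-\eps)\le F(R_y-\eps)+\eps .
\]
Any pair that does not exceed this average is close. \hfill$\square$

\medskip
Let $R_z>0$. For large $n$, we can pick $M=\lceil2N/\gamma\rceil$ good clouds. Generate their observer processes together: at time $t$, draw the variables $B_{m,t}\sim P_{m,t}S$ by the coupling rule, using fresh randomness. Each process keeps its own distribution. By (\ref{rich}), the expected number of rich paths is at least $\gamma M$. Hence at least $\gamma M/2\ge N$ paths are rich with probability at least $\gamma/2$. By Lemma 4, some fixed pair $m\ne m'$ has close paths with probability at least $\gamma/M^2$.

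Keep only these two processes, and call them $B_t$ and $B'_t$. Given their joint past, they follow the coupling rule. At each step, adjoin $Z_t$ by Lemma 2(ii), applied to the tilts of Lemma 1(ii) for $(P_{m,t},P_{m',t})$. This does not change the distribution of the two processes. Lemma 3 now applies to both clouds \emph{with the same output} $\bZ$. When the paths are close, both divergence sums are at most $nE$, where $E=F(R_y-\eps)+3\eps+\Delta$. The output lies outside at least one of $\calD_m$ and $\calD_{m'}$, so
\[
P_{{\rm e}|m}+P_{{\rm e}|m'}\ge e^{-n(E+\eps)}\big(\gamma/M^2-6e^{-\beta n}\big).
\]
Both clouds are good, and $M$ does not depend on $n$. Therefore $E^*(R_y,R_z)\le F(R_y-\eps)+4\eps+\Delta$. Letting $\eps\to0$ and using (\ref{cont}) gives $E^*(R_y,R_z)\le F(R_y)+\Delta$ for every $R_z>0$.

\subsection{Part 4: The sphere-packing bound}

Let $4\eps<R_z$. Partition the simplex into finitely many cells, indexed by $u\in\calU$, with representatives $P^u$. By uniform continuity, we can arrange that replacing $P$ by its representative changes each of
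\[
I(P,W_1),\qquad D(V\|W_2|P),\qquad D(PV\|r)
\]
by at most $\eps$, for all channels $V$ and all $r$ whose entries are at least $(1-e^{-\eps})/|\calZ|$.

Let $U_t$ be the cell of $P_t$. By (\ref{rich}), there is a type $\nu$ such that the event
\[
\calE=\{\text{the path is rich and }(U_t)_{t\le n}\text{ has type }\nu\}
\]
has probability at least $\gamma(n+1)^{-|\calU|}$, on average over the good clouds. The composition $P_{UX}(u,x)=\nu(u)P^u(x)$ then satisfies $I(X;Y|U)\ge R_y-2\eps$.

Choose channels $V^u=Q_{Z|X,U=u}$ that minimize $D_Q$ subject to $I_Q(U;Z)\le R_z-4\eps$, and call the minimum $E'$. By Lemma 1(i), they may be taken to be tilts. The problem is convex and strictly feasible, so Lagrange duality gives
\[
E'\le E_{\rm sp}(R_y-2\eps,R_z-4\eps).
\]
Put $r(z)=e^{-\eps}Q_Z(z)+(1-e^{-\eps})/|\calZ|$. Then $\sum_u\nu(u)D(P^uV^u\|r)\le R_z-3\eps$.

For each good cloud, generate $Z_t$ from $B_t$ by the channel $K_t$ that Lemma 2(i) assigns to $(P_t,V^{U_t})$. Take $B'_t$ to be constant. Given $\calH_t$, the symbol $Z_t$ has distribution $r_t=P_tV^{U_t}$. On $\calE$,
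\[
\sum_tD(SK_t\|W_2|P_t)\le n(E'+\eps+\Delta),\qquad \sum_tD(r_t\|r)\le n(R_z-2\eps).
\]
The tail bound applies to $\log[r_t(Z_t)/r(Z_t)]-D(r_t\|r)$. Thus, on $\calE$ and outside an event of probability at most $e^{-\beta'n}$, with $\beta'>0$ independent of $m$ and $n$,
\[
\prod_tr_t(Z_t)\le e^{n(R_z-\eps)}\prod_tr(Z_t).
\]
The joint distribution of $(\bB,\bZ)$ is $\prod_tr_t(z_t)\Pr\{b_t|z_t,\calH_t\}$. Inserting the last inequality and summing over $b_n,\dots,b_1$ gives
\[
\Pr\{\calE,\ \bZ\in\calD_m\}\le e^{n(R_z-\eps)}r^n(\calD_m)+e^{-\beta'n}.
\]
The sets $\calD_m$ are disjoint, and there are at least $e^{nR_z}/2$ good clouds. The right side therefore averages to at most $2e^{-n\eps}+e^{-\beta'n}$. By Lemma 3, applied to the complements of the $\calD_m$, the average of $P_{{\rm e}|m}$ over the good clouds is at least
\[
e^{-n(E'+2\eps+\Delta)}\big[\gamma(n+1)^{-|\calU|}-2e^{-n\eps}-e^{-\beta'n}-3e^{-\beta n}\big].
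\]
Hence $E^*(R_y,R_z)\le E_{\rm sp}(R_y-2\eps,R_z-4\eps)+2\eps+\Delta$. Letting $\eps\to0$ finishes the proof of Theorem 3. \hfill$\square$

\section*{Appendix A}
\subsection*{Proof of Lemma 1}

(i) Over the real functions $f$ on the support of $r$, maximize
\[
\sum_zr(z)f(z)-\sum_xP(x)\log\sum_{z:\,r(z)>0}W_2(z|x)e^{f(z)} .
\]
This expression is unchanged when a constant is added to $f$. It is at most $\log(1/w)-r_{\min}(\max f-\min f)$, where $r_{\min}$ is the least positive entry of $r$. So a maximizer exists. Let $V$ be the tilt with $\alpha=e^f$ on the support of $r$ and $\alpha=0$ elsewhere. Stationarity says that $PV=r$. Now $\log(V/W_2)$ is a function of $z$ plus a function of $x$. Hence every $\tilde V$ with $P\tilde V=r$ satisfies
\[
D(\tilde V\|W_2|P)=D(\tilde V\|V|P)+D(V\|W_2|P)\ge D(V\|W_2|P).
\]

(ii) The function $\Phi$ is unchanged by adding constants, and it is strictly concave modulo constants because $w>0$. Also, $\Phi(0)=0$ and $\Phi(f)\le2\log(1/w)-(\max f-\min f)$. Thus $\Phi$ has a unique maximizer with $\sum_zf(z)=0$. It lies in a fixed compact set, and so it depends continuously on $(P,P')$. Let $V$ and $V'$ be the tilts by $e^f$ and $e^{-f}$. Stationarity says that $PV=P'V'$. If $P\tilde V=P'\tilde V'$, the expectations of $f(Z)$ cancel, and
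\[
D(\tilde V\|W_2|P)+D(\tilde V'\|W_2|P')=\Phi(f)+D(\tilde V\|V|P)+D(\tilde V'\|V'|P').
\]
So $(V,V')$ is optimal and $2d=\Phi(f)$. Define $c(P,P')=D(V\|W_2|P)$. Exchanging $P$ and $P'$ replaces $f$ by $-f$, which gives $c(P',P)=D(V'\|W_2|P')$. \hfill$\square$

\section*{Appendix B}
\subsection*{Proof of Lemma 2}

Write $r=PV$ throughout.

\emph{Part (i) for $S_{\sigma_0}$.} By the definition of $\kappa$, every tilt satisfies $V(z|x)\le\kappa V(z|x')$. For $S=S_\sigma$, the solution of $SK=V$ is
\[
K(z|b)=\frac{V(z|b)-\sigma\sum_xV(z|x)}{1-k\sigma}.\tag{B.1}
\]
Its rows sum to one. Since $\sum_xV(z|x)\le(1+(k-1)\kappa)V(z|b)$, it is nonnegative for $\sigma=\sigma_0$.

\emph{Both parts for $S_{\sigma_1}$.} Here $k\sigma_1=2/\kappa-1$, and (B.1) gives
\[
K(z|b)\ge\frac{1/\kappa-k\sigma_1}{1-k\sigma_1}\max_xV(z|x)=\tfrac12\max_xV(z|x)\ge\tfrac12r(z).
\]
The same holds for $K'$. Therefore
\[
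(PS)(b)\,(P'S)(b')\,\big[K(z|b)+K'(z|b')-r(z)\big]
\]
is a probability distribution. It has the required marginals, and $B,B'$ are independent under it.

\emph{Part (ii) for $k=2$ and $\sigma=\sigma_0=1/(1+\kappa)$.} Let $\calX=\{0,1\}$ and $\theta=1-2\sigma$. Fix $r$, and consider only outputs with $r(z)>0$. For a tilt, the posterior $a(z)=\Pr\{X=1|Z=z\}$ satisfies
\[
\frac{a(z)}{1-a(z)}=e^s\,\frac{W_2(z|1)}{W_2(z|0)}
\]
for a constant $s$. Thus $(P,V)$ and $(P',V')$ belong to one family, indexed by $s$, in which $P(1)=\bar a:=\sum_zr(z)a(z)$. The cases $P(1)=0$ and $P(1)=1$ are the limits $s\to-\infty$ and $s\to\infty$. Substitute $V(z|1)=ra/\bar a$ and $V(z|0)=r(1-a)/(1-\bar a)$ in (B.1). Under $PS\times K$, this gives
\[
\Pr\{B=1|Z=z\}=\sigma+\theta a+\frac{\sigma(1-\sigma)}\theta\Big(\frac a{\bar a}-\frac{1-a}{1-\bar a}\Big).\tag{B.2}
\]
We claim that (B.2) is nondecreasing in $s$. We have $da/ds=a(1-a)$ and, by Jensen's inequality, $d\bar a/ds\le\bar a(1-\bar a)$. Hence
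\[
\frac d{ds}\Big(\frac a{\bar a}-\frac{1-a}{1-\bar a}\Big)\ge\frac{a(1-a)-a(1-\bar a)^2-(1-a)\bar a^2}{\bar a(1-\bar a)}=-a(1-a)\Big(\tau+\frac1\tau-2\Big),
\]
where $\tau=a(1-\bar a)/(\bar a(1-a))$. The odds of any two of the numbers $a(z)$ are within a factor $\kappa$ of each other, and $\bar a$ is an average of these numbers. So $1/\kappa\le\tau\le\kappa$, and
\[
\tau+\frac1\tau-2\le\kappa+\frac1\kappa-2=\frac{\theta^2}{\sigma(1-\sigma)} .
\]
The derivative of (B.2) is therefore nonnegative, as claimed.

Say that $s\le s'$. Draw $Z\sim r$. By the claim, we can then draw $B$ and $B'$ with their prescribed conditional distributions so that $B\le B'$. The only coupling of two binary variables with $B\le B'$ is the monotone one.

\emph{Both parts in case (c).} Generate $B\sim PS$, $B'\sim P'S$ and $Z\sim r$ by the monotone coupling. Let $K$ and $K'$ be the resulting conditional distributions of $Z$. Only the divergence inequality needs proof.

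By symmetry, assume that $r(1)\ge(PS)(1)$. Then $K$ keeps a $1$, and it turns a $0$ into a $1$ with some probability $\lambda$. Put $\tilde V=SK$. The distributions $P\times V$ and $P\times\tilde V$ have the same marginals, so they coincide if either marginal is a point mass. Otherwise, the cross ratio $V(0|0)V(1|1)/(V(0|1)V(1|0))$ equals $\kappa=(1-p)^2/p^2$, while that of $\tilde V$ is
\[
\frac{1-p}p\cdot\frac{1-p+\lambda p}{p+\lambda(1-p)}\in[1,\kappa].
\]
The joint distributions with the given marginals form a segment, along which the cross ratio is strictly monotone. So $P\times\tilde V$ lies between $P\times V$ and the product distribution. By concavity, $H(Z|X)$ is at least as large under $\tilde V$ as under $V$. For either channel, the divergence from $W_2$ equals
\[
-H(Z|X)-\log(1-p)+\big(r(1)-P(1)+2\Pr\{X=1,Z=0\}\big)\log\frac{1-p}p .
\]
Under $\tilde V$, we have $\Pr\{X=1,Z=0\}\le p$. Hence $D(\tilde V\|W_2|P)\le D(V\|W_2|P)+2p\log(1/p)$. \hfill$\square$

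\end{document}
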